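# Complete Riemannian manifolds with prescribed discrete spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of prescribing all the eigenvalues of the Laplace–Beltrami operator on a smooth complete manifold without boundary. In each dimension $n\ge4$ there is an exponent $a$ such that every strictly increasing unbounded sequence of positive numbers with
$$\lambda_{k+1}-\lambda_k=O(\lambda_k^{-a})$$
is the spectrum of a complete metric. Polynomial decay cannot be replaced by a slower rate. Examples include $\log(k+1)$, small powers of $k$, and the Dirichlet spectra of certain Euclidean boxes. The main ingredient is a small perturbation which couples every eigenfunction in a given energy range to a one-dimensional end, with polynomial bounds.

## 1. Introduction

Colin de Verdière [4] proved that, on a closed manifold of dimension at least three, any list $0<\lambda_1\le\dots\le\lambda_k$ consists of the first nonzero eigenvalues of some metric. The whole spectrum of a closed manifold is far more constrained, by the heat and wave trace expansions. On a complete noncompact manifold with discrete spectrum these expansions need not exist. Comparison with a small ball still gives
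$$\#\{k:\lambda_k\le\lambda\}\ge c\lambda^{n/2}\qquad\text{for large }\lambda. \tag{1.1}$$
We show that a polynomial density condition suffices to prescribe an entire simple spectrum.

### 1.1 A model end

On $[0,\infty)\times S^3$, keep the directions orthogonal to the Hopf fibres fixed and multiply the length of the fibres by $e^{t^2}$. Let $T$ be the Hopf field and $L$ the sub-Laplacian. The Dirichlet Laplacian is conjugate to
$$-\partial_t^2+t^2+1+L+e^{-2t^2}T^*T .$$
Its counting function grows polynomially, although the volume grows faster than exponentially. Moreover, the cross-sections expand monotonically, which allows a Rellich estimate. Our manifolds have a *wide end* with these two properties, and a *narrow end* which behaves like a string.

### 1.2 Setting and main results

Let $Y$ be a closed connected manifold of dimension $n-4\ge0$, and let $M=\mathbb R\times S^3\times Y$. Laplacians are taken nonnegative.

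**Theorem 1.** *For each $n\ge4$ there is $a=a(n)$ with the following property. Let $\Lambda=\{0<\lambda_1<\lambda_2<\cdots\}$ be unbounded, with $\lambda_{k+1}-\lambda_k=O(\lambda_k^{-a})$. Then $M$ carries a smooth complete metric whose Laplacian has compact resolvent and whose eigenvalues, counted with multiplicity, are exactly the $\lambda_k$.*

**Remark 1.1.** No lower bound on the gaps, and no regularity of the counting function, is required. By (1.1), the sequence $k^{1/(a+1)}$ shows that the theorem fails for $a<n/2-1$. We do not determine the best exponent. Multiple eigenvalues, the eigenvalue $0$, and dimensions two and three are not covered.

Taking $\lambda_k=\log(k+1)$ or $\lambda_k=k^\alpha$ gives the following.

**Corollary 2.** *There is a complete metric on $M$ with $\operatorname{Tr}e^{-t\Delta}=\zeta(t)-1$ for $t>1$. For $0<\alpha\le1/(a+1)$ there is one with $\operatorname{Tr}\Delta^{-s}=\zeta(\alpha s)$ for $s>1/\alpha$.*

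The spectrum of a smooth complete manifold, possibly with boundary, therefore need not have a classical form. Even when it does, it determines neither the dimension, nor compactness, nor the presence of a boundary.

**Corollary 3.** *For every large $d$, some rectangular box in $\mathbb R^d$, with Dirichlet conditions, is isospectral to a complete metric on $\mathbb R\times S^3$.*

### 1.3 Coupling to the narrow end

Smoothness is the main obstacle. A stable closed geodesic typically carries quasimodes of accuracy $O(\lambda^{-\infty})$, and distant perturbations cannot move them across a gap of polynomial size. We must therefore make every eigenfunction sensitive to perturbations near infinity.

We work by induction over energy ranges $[E,E^D]$. A Rellich estimate shows that each eigenfunction has polynomially large mass on a specified interval of the wide end. Three small perturbations there couple it to the narrow end (Theorem 4.1). We then attach a string so long that it carries almost all the energy of each eigenfunction in the range. Perturbing this string moves the eigenvalues independently, and we move them into $\Lambda$.

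The elements of $\Lambda$ which are missed are inserted one at a time by resonators. A rotationally symmetric bulge would trap geodesics. We instead vary the length of $\partial_t$ over the cross-section, which produces a resonator while the cross-sections remain monotone.

### 1.4 Structure of the paper

Section 2 describes the metrics. Section 3 contains the Rellich estimate and Section 4 the coupling theorem. Sections 5 and 6 insert and move eigenvalues, and Section 7 concludes. Two auxiliary lemmas are proved in the appendices.

### 1.5 Notation

We choose large integers $c_*,K,K',D,a$, in this order and depending only on $n$. Last we choose a large power of two $E_0$, depending also on $Y$ and $\Lambda$. Set $E_{j+1}=E_j^D$. During step $j$ we write $E=E_{j+1}$.

We write $X\lesssim X'$ if $X\le E^CX'$, and call $X$ *tame* if $X\lesssim1$. The exponent $C$ depends only on $n$ and, where indicated, on $c_*$. **It never depends on $K,K',D$ or $j$.** A quantity is *negligible* if, for every fixed $C$, it is at most $E^{-C}$ once $E_0$ is large, uniformly in $j$. Since $D$ is chosen late, any power of $E_j$ whose exponent depends only on $n,c_*,K,K'$ may be assumed smaller than $E$.

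Functions are real. We denote the Dirichlet form by $Q$, set $\|u\|_1^2=Q(u)+\|u\|^2$, and write $\|\cdot\|_{-1}$ for the dual norm of the form domain.

### 1.6 Other prescription results

**Finite parts of the spectrum.** Lohkamp [15] added volume and curvature constraints to [4]. Mukherjee [17] approximates finite lists in constant negative curvature. These results leave the remaining eigenvalues uncontrolled. We know of no published result prescribing the entire discrete spectrum of a complete manifold from a density hypothesis.

**Infinite sets.** In dimension one there is the theory of Gelfand and Levitan [9]. The essential spectrum can be prescribed for Neumann Laplacians [11] and, together with a bounded part of the discrete spectrum, for point interactions [2]. Jitomirskaya and Liu [13] embed prescribed countable sets of eigenvalues in the essential spectrum of complete manifolds.

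**Techniques.** The wide end uses the passage from Laplacians to sub-Laplacians, cf. [8]. Section 3 adapts the Rellich–Morawetz method for monotone coefficients [3, 10]. Theorem 4.1 is a quantitative relative of the genericity arguments of [5, 18], and uses Minami's estimate [16]. Lemma B.1 is an inequality of Ingham type [12].

## 2. Geometric structure of the ends

Let $Z=S^3\times Y$, with its volume $dz$ normalized to one and $Y$ scaled so that its nonzero eigenvalues are at least $1$. We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(Z)$. Decompose $g_Z=g_H+(T^\flat)^2$, and let $L=\Delta_Z-T^*T$. On $S^3$ the joint eigenvalues of $L$ and $T^*T$ are of the form $k(k+2)-q^2$ and $q^2$, with $|q|\le k$. Hence
$$[L,T]=0,\qquad T^*T\le L^2,\qquad L\ge1\text{ on functions of mean zero}. \tag{2.1}$$

Given positive functions $\rho(t)$ and $P,m,A$ on $M=\mathbb R\times Z$, set
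$$B=\frac{(m/A)^{n-2}}{\rho^2P},\qquad g=\frac mP\,dt^2+\frac mA\,g_H+\frac mB\,(T^\flat)^2 .$$
Up to a common constant,
$$Q(u)=\int\big(Pu_t^2+A|\nabla_Hu|^2+B(Tu)^2\big)\rho\,dt\,dz,\qquad \|u\|^2=\int mu^2\rho\,dt\,dz .$$
We put $s=-t$ and $M(s')=\{s\le s'\}$.

### 2.1 The wide end

Let $\theta_i=2^{i+1}E_0$. Divide $\{t\ge0\}$ into consecutive intervals $S_0,S_1,\dots$, separated by steps of length one. Each $S_i$ consists of a *buffer* of length $\theta_i$, followed by intervals
$$I_0,\ G_1,\ I_1,\ G_2,\ I_2,\ G_3,\qquad |I_l|=10,\quad |G_l|=\theta_i^2 .$$
Let $m_0(t)$ be smooth, equal to $1$ for $t\le0$ and to $2^i$ on $S_i$, with $0\le m_0'\le2m_0$. Let $V=\theta_0$ for $t\le0$, let $V$ be constant on each $S_i$, and let $V'=\theta_{i+1}m_0'$ on the step following $S_i$. Then $V/m_0$ is nondecreasing, and $V=\theta_0(2\cdot4^i+1)/3$ on $S_i$. Thus
$$\tfrac23\theta_i\le V/m_0\le\theta_i\quad\text{on }S_i. \tag{2.2}$$
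For $\lambda\in[\theta_i,\theta_{i+1}]$, the function $\lambda m_0-V$ is nondecreasing up to $S_i$ and nonincreasing afterwards.

Let $b'+b^2=V$, with $b=\sqrt{\theta_0}$ for $t\le0$, so that $\sqrt{\theta_0}\le b\le\sqrt V$. Let $\rho'=2b\rho$. Define $A(t)$ by $A=1$ for $t\ge0$ and $A'/A=-4b\chi/(n-1)$, where $0\le\chi\le1$ is smooth, equals $1$ for $t\le-1$ and vanishes for $t\ge0$. Normalize $\rho$ by $\rho^2A^{n-1}=1$ for $t\le-1$.

We use these functions on $M(s_0)$, where $s_0=E_0$, with $P=1$ and $m=m_0+\mu$. Here $\mu(t,z)$ is smooth and
$$\mu=0\text{ for }t\le0,\qquad0\le\mu\le10^{-2},\qquad0\le\partial_t\mu\le1. \tag{2.3}$$
At the beginning of step $j$, the function $\mu$ will be constant from the interval $S_i$ with $\theta_i=2E_j$ onwards.

Both $A$ and $B$ are nonincreasing in $t$. Beyond the buffer of that interval, $B$ is negligible. For $v=\sqrt\rho\,u$, the equation $(\Delta-\lambda)u=\phi$ reads
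$$-v''+\mathcal Lv+(V-\lambda m)v=h,\qquad \mathcal L=AL+T^*BT,\quad h=m\sqrt\rho\,\phi. \tag{2.4}$$
The energy of $u$ on $\{t\ge t_*\}$ is
$$b|v(t_*)|^2+\int_{t_*}^\infty\big(|v'|^2+\mathcal L[v]+V|v|^2\big)dt. \tag{2.5}$$
Since $V/m\to\infty$, all the truncated operators below have compact resolvent.

### 2.2 The narrow end

Fix a Morse function $y$ on $Z$ with range $[-1,1]$ and only one local maximum. For $\beta\ge0$ let $N=c(\beta)e^{\beta y}$, where $c(\beta)$ is determined by
$$\int N\,dz=\int N^{-1}dz=:\bar N(\beta).$$
Then $|\log N|\le2\beta$. Also $(\log\bar N)'$ lies in $[0,1]$ and tends to $1$ as $\beta\to\infty$.

Given functions $r>0$, $\beta\ge0$ and $W$ of $s\ge1$, set
$$\rho=\frac r{\bar N(\beta)},\quad P=\frac{1+W}N,\quad m=N,\quad A=B=\frac N{f^2},\quad f^{n-1}=\rho\sqrt{1+W}.$$
On functions of $s$ alone, the energy and the mass are those of a *string*:
$$\int r(1+W)u'^2\,ds,\qquad\int ru^2\,ds.$$
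On $[1,s_0]$ we recover the metric of §2.1 by taking $\beta=W=0$.

Step $j$ adds a *piece* $[s_j,s_{j+1}]$. Put $b_j=\sqrt{E_j}$, $\delta=E_j^{-K'}$, $\ell=E^{c_*}$, and
$$\xi_1=s_j+2E_j^{200},\quad\xi_2=\xi_1+\frac1{3b_j},\quad\xi_3=\xi_2+2E_j,\quad s_{j+1}=\xi_3+\ell .$$
For $s\ge s_j+\delta$ let
$$r(s)=\delta\,r(s_j)\,e^{-2b_j(s-s_j-\delta)}J(s).$$
Here $\log J$ is a rescaled copy of a fixed smooth monotone step, rising from $0$ to $\log\Gamma$ on $[\xi_1,\xi_2]$, with $1\le\Gamma\le E_j^3$. On the *wall* $[s_j,s_j+\delta]$ we interpolate smoothly, with $-(\log r)'\ge\sqrt{E_0}$ and the first three derivatives of $\log r$ bounded by $\delta^{-4}$. We call $[\xi_3,s_{j+1}]$ the *plateau*.

A piece is either *empty*, meaning $\Gamma=1$ and $\beta=0$, or it carries a *resonator*. In the second case $\beta$ is supported in the *zone* $[\xi_1-E_j,\xi_2+E_j]$. It equals $\beta_0+2\log J$ on $[\xi_1,\xi_2]$, and $|\beta'|,|\beta''|\le1$ elsewhere. The constant $\beta_0$ is large and depends only on $Z$ and $y$. Since $(\log\bar N)'\ge3/4$ on $[\beta_0,\infty)$, we have
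$$-\partial_s\log\rho\ge\tfrac12\sqrt{E_0}+\tfrac14|\beta'|. \tag{2.6}$$
So the cross-sections shrink even where $r$ increases.

The *control* $W$ is supported in the interiors of the plateaus and of the intervals $[\xi_2,\xi_2+1/b_j]$. It will always satisfy
$$\|W\|_*:=\|W\|_{C^2}+\int|W'|\le E_0^{-1/2}.$$

### 2.3 Reduction to the string

Take the least $s\ge1$ at which $\rho\le\exp(-\log^2E)$, and let $s^*=s+1$. If this point is within distance $2$ of a zone, move it to distance $2$ beyond that zone. By (2.6), $s^*\le s_j-1$. For $s\ge s^*-1$ put $\bar u=\int Pu\,dz/\int P\,dz$.

**Lemma 2.1.** *On $s^*-1\le s\le s_{j+1}$, the norm of $u-\bar u$ is a negligible multiple of $\|u\|_1$. If $\lambda\le3E$ and $\varphi$ is a function of $s$ supported there, then*
$$Q(u,\varphi)-\lambda(u,\varphi)=\int r\big((1+W)\bar u'\varphi'-\lambda\bar u\varphi\big)ds$$
*up to a negligible multiple of $\|u\|_1\|\varphi\|_1$. Requiring functions to be independent of $z$ for $s\ge s_j$ changes the Neumann eigenvalues below $3E$ of $M(s_j)$ and of $M(s_{j+1})$ negligibly.*

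*Proof.* In this region $f$ is negligible, while $N^{\pm1}$ and $|\partial_sP|/P$ are at most $E$. The Poincaré inequality on $Z$ gives the first claim. Put $u^\perp=u-\bar u$. Differentiating $\int Pu^\perp dz=0$ gives $\int P\,\partial_su^\perp dz=-\int u^\perp\partial_sP\,dz$. So the cross terms between $u^\perp$ and functions of $s$ are negligible, which proves the second claim.

Finally, replace $u$ by $\bar u+\chi u^\perp$, where $\chi$ decreases from $1$ to $0$ on $[s_j-1,s_j]$. This changes $u$ negligibly in $L^2$ and increases $Q$ at most negligibly. The min–max principle concludes. ∎

**Definition 2.2.** We say that $M(s)$ *leaks* at $\lambda$, with constant $R\ge1$, if
$$\|u\|\le R\|(\Delta-\lambda)u\|_{-1}$$
for all $u\in H^1(M(s))$ vanishing on the boundary. The dual norm is that of $H^1(M(s))$.

Such an inequality also bounds $\|u\|_1$. It therefore survives, with constant $2R$, relative changes of $P,m,A,B,\lambda$ smaller than $c/(R(1+\lambda)^2)$.

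**Lemma 2.3.** *Leaking with a tame constant passes from $M(s')$ to $M(s'')$ in the following cases:*

1. *$s'=s^*$, $s''=s_j$, and $\lambda\in[2E_j,2E]$;*
2. *$s'=s_j$, $s''\in\{\xi_3+1,s_{j+1}\}$, $\lambda\in[E_j,2E]$, and $W=0$ on the new plateau.*

*The exponent depends on $c_*$ only when $s''=s_{j+1}$.*

*Proof.* We first check that the string equation has tame transfer matrices on $[s'-1/E,s'']$, in the variables $v=\sqrt r\,\varphi$ and $p=\sqrt r(1+W)\varphi'$.

On $[s'-1/E,s']$, on the walls and on the intervals $[\xi_1,\xi_2+1/b_k]$, use $p^2/(1+W)+\lambda v^2$. Its logarithmic derivative is at most $|r'/r|+2|W'|$ in modulus. The cost for piece $k$ is $E_k^{CK'}$.

On the remaining intervals $r$ is a multiple of $e^{-2bs}$, with $b^2\le\lambda$. If $b^2\le\lambda/2$, use $p^2/(1+W)-2bpv+\lambda v^2$. This is comparable to $p^2+\lambda v^2$ and has logarithmic derivative $O(|W'|)$, so the cost is a constant. At most two intervals are left. On them $W=0$ and $v''+(\lambda-b^2)v=0$, so the cost is polynomial in $\lambda$ and in the length. The product of all these costs is tame.

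Let now $u$ vanish at $s''$. Solve $-(r(1+W)\varphi')'-\lambda r\varphi=r\bar u$ with zero Cauchy data at $s'-1/E$, and extend $\varphi$ by zero. Testing against $\varphi$ in Lemma 2.1 bounds the norm of $u$ on $[s'-1/E,s'']$ by a tame multiple of $\|(\Delta-\lambda)u\|_{-1}$, plus a negligible multiple of $\|u\|_1$. Now cut $u$ off on $[s'-1/E,s']$ and apply the hypothesis. The commutator is controlled in $H^{-1}$ by the norm just estimated, and the negligible term is absorbed. ∎

## 3. A Rellich estimate

Let $H$ be the Laplacian on $M(s^*)$ whose form domain $\mathcal D$ consists of the $H^1$ functions that are constant on the boundary. Put $\gamma(u)=\sqrt\rho\,u|_{s=s^*}$. This functional has tame norm on $\mathcal D$.

The number of eigenvalues of $H$ below $4E$ is tame. Indeed, by (2.5) and Neumann bracketing, the region where $V\ge8Em$ contributes nothing. Cut the rest into slabs of length $E^{-2}$. On each, the Rayleigh quotient dominates that of $-\partial_t^2+L$ up to a tame factor, and (2.1) applies.

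**Proposition 3.1.** *Let $2E_j\le\theta_i<2E$ and $\lambda\in[\theta_i,\theta_{i+1}]$. Let $I\subset S_i$ be a unit interval beyond the buffer. Then, for $u\in\mathcal D$ and $c\in\mathbb R$,*
$$\|u\|+|c|\lesssim\|u\|_{L^2(I\times Z)}+\|(H-\lambda)u-c\gamma\|_{-1}. \tag{3.1}$$

*Proof.* Write $(H-\lambda)u=c\gamma+\phi$. Subtracting $(H+1)^{-1}\phi$ from $u$, we reduce to the case where $\phi$ is measured in $L^2$. Then $u$ is $H^2$ up to the boundary, and $c=-\int\sqrt\rho\,Pu_t\,dz$ there. Put
$$\Theta=\|u\|^2_{L^2(I\times Z)}+\|\phi\|^2+\|\phi\|\|u\|_1+\epsilon\|u\|_1^2,$$
with $\epsilon$ negligible. Since $\|u\|_1\lesssim\|u\|+|c|+\|\phi\|$, it suffices to prove $\|u\|^2+c^2\lesssim\Theta$. In this proof primes denote $\partial_t$.

On $M(s_0)$ use (2.4) and set $F=|v'|^2+\langle(\lambda m-V)v,v\rangle-\mathcal L[v]$. Then
$$F'=\langle(\lambda m'-V')v,v\rangle-\mathcal L'[v]-2\langle h,v'\rangle,\qquad \langle v,v'\rangle'=2|v'|^2-F-\langle h,v\rangle. \tag{3.2}$$
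Caccioppoli's inequality gives $t_0\in I$ with $|v(t_0)|^2+|v'(t_0)|^2\lesssim\Theta$. Let $t_1=-\min(s_0,s^*)$. On $[t_1,t_0]$ we have $F'\ge-2\langle h,v'\rangle$, and hence the upper bound
$$F\le E^C\Theta\quad\text{on }[t_1,t_0]. \tag{3.3}$$

**Step 1. The region $t\le t_1$.** We claim that the mass of $u$ there is $\lesssim\Theta$, and that
$$-\langle v,v'\rangle(t_1)\le E^C\big(\Theta+\Theta^{1/2}|v(t_1)|\big),\qquad c^2\lesssim\Theta+|v(t_1)|^2. \tag{3.4}$$
If $s^*\le s_0$, then $v(t_1)$ is constant. Since $\lambda\ge\theta_0$, we get $F(t_1)\ge|v'(t_1)|^2$, and (3.3) proves the claim.

Suppose that $s^*>s_0$. By (2.6), piece $k$ meets $M(s^*)$ only if $E_k\le2\log^2E$, and its zone does so only if $E_k^{200}\le2\log^2E$. With $U=U_\beta$ from Lemma A.1, extend $v$ by $v=U^{-1}(\sqrt{\rho N}\,u)$. The mass becomes $\int|v|^2$, and the energy becomes
$$\int\big(\langle\mathsf P(v'+\mathsf Bv),v'+\mathsf Bv\rangle+\mathsf L[v]\big)dt,$$
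where
$$\mathsf P=(1+W)U^{-1}N^{-2}U,\quad \mathsf B=U^{-1}\big(U'-\tfrac12(\log\rho N)'U\big),\quad \mathsf L[v]=f^{-2}\mathfrak q_\beta[Uv].$$
If $\beta_0$ and $E_0$ are large, (2.6) and Lemma A.1 give $\mathsf L'\le-\mathsf L$.

On zone $k$ we have $\|\mathsf P^{\pm1}\|\le CE_k^{24}$ and $|\beta'|\le E_k$. Let $\alpha=\sum E_k^{50}\chi_k$, where the cutoff $\chi_k$ equals one on zone $k$ and vanishes at distance one from it. Then
$$(\mathsf P^{-1})'\ge-(\alpha+2|W'|)\mathsf P^{-1},\qquad\int_{-s^*}^{t_1}\alpha\le C(\log E)^{0.52}.$$
Put $\Omega=\exp((\log E)^{2/3})$. The length of the region and the norms of $\mathsf P^{\pm1},\mathsf B,\mathsf B',\alpha,\alpha'$ are bounded by powers of $\log E$, hence by $\Omega$. On the other hand, $\lambda$ exceeds any fixed power of $\Omega$.

Set $p=\mathsf P(v'+\mathsf Bv)$ and $\mathsf K=\langle\mathsf P^{-1}p,p\rangle$. The function
$$F=\mathsf K-2\langle p,\mathsf Bv\rangle+\lambda|v|^2-\mathsf L[v]$$
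extends the previous $F$, because $\mathsf P=1$ and $\mathsf B=-b$ at $t_1$. Omitting terms containing $\phi$, whose integrals are $\lesssim\Theta$, the equation gives
$$F'=\langle(\mathsf P^{-1})'p,p\rangle-2\langle p,\mathsf B'v\rangle-\mathsf L'[v],\qquad\langle p,v\rangle'=\mathsf K+\mathsf L[v]-\lambda|v|^2.$$
Let $\alpha_1=2|W'|+1/\Omega\le1$, and let $\Phi'=\alpha+\alpha_1$ with $\Phi(t_1)=0$. Then $e^{-\Phi}\le\Omega$, and
$$\begin{aligned}e^{-\Phi}\big(e^\Phi(F+\alpha\langle p,v\rangle)\big)'&\ge(2\alpha+\alpha_1)\mathsf K+\langle(\mathsf P^{-1})'p,p\rangle\\&\quad+\alpha_1(\lambda|v|^2-\mathsf L[v])-\mathsf L'[v]-\Omega^C|p||v|\\&\ge(\mathsf K+\lambda|v|^2)/(2\Omega).\end{aligned}$$
At $t=-s^*$ we have $\alpha=0$ and $\mathsf L[v]=0$, so $F\ge\frac12(\mathsf K+\lambda|v|^2)$. Integrating and using (3.3), we find that both the boundary value and the integral of $\mathsf K+\lambda|v|^2$ are $\lesssim\Theta$. This bounds the mass and $c^2$. The identity for $\langle p,v\rangle'$ then gives $-\langle p,v\rangle(t_1)\le E^C\Theta$. Since $v'=p+bv$ at $t_1$, the claim follows.

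**Step 2. The interval $[t_1,t_0]$.** By (3.2)–(3.4),
$$\int_{t_1}^{t_0}|v'|^2\lesssim\Theta+\Theta^{1/2}|v(t_1)|.$$
The interval has tame length, so $\sup|v|^2\lesssim\Theta+\int|v'|^2$. Absorbing, we get $\sup|v|^2\lesssim\Theta$ on this interval, and $c^2\lesssim\Theta$.

**Step 3. The region $t\ge t_0$.** Here the coefficients depend only on $t$. Choose a tame $t_2$ such that $V\ge2\lambda m$ on $[t_2-1,\infty)$. Let $\Pi$ be the spectral projection onto $L\le\exp(\log^2E)$. By (2.5), the mass of $(1-\Pi)v$ on $[t_0,t_2]$ is a negligible multiple of $\|u\|_1^2$.

The operator $BT^*T\Pi$ is negligible, so on $[t_0,t_2]$ we move this term into the source. The corresponding function $F$ for $\Pi v$ is nonincreasing up to source terms, since $\lambda m'\le V'$. It is therefore at most $E^C\Theta$. Integrating (2.4) against $\Pi v$ on $[t_2,\infty)$ gives $\langle\Pi v,\Pi v'\rangle(t_2)\le\|\phi\|\|u\|$. The second identity in (3.2) now yields $\sup_{[t_0,t_2]}|\Pi v|^2\lesssim\Theta$. Finally, Caccioppoli's inequality bounds the mass beyond $t_2$ by the mass on $[t_2-1,t_2]$ and the source. ∎

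## 4. Coupling the eigenfunctions to the narrow end

**Theorem 4.1.** *One can change $\mu$ by at most $1/E$, preserving (2.3), so that $M(s^*)$ leaks on $[2E_j,2E]$ with a tame constant. The change vanishes up to the end of the buffer of the interval $S_i$ with $\theta_i=2E_j$, and is constant from the interval with $\theta_i=2E$ onwards.*

### 4.1 Preliminaries

In this section, *small* means equal to $E^{-C}$, with $C$ large in terms of the exponents already fixed. Estimate (3.1) survives small changes of $m$ and $\lambda$.

To preserve (2.3) when perturbing on an interval, we first add a small *ramp*. This is a nondecreasing function of $t$, zero before the interval and constant after it, with slope $\gtrsim1$ on its middle half. Afterwards we may add any $w$ which is supported in that middle half and small in $C^1$.

The forms depend analytically on $w\in L^\infty$, and likewise on the control $W$. Suppose that a simple eigenvalue $\lambda\le3E$ is at distance at least $\sigma\le1$ from the rest of the spectrum. By analytic perturbation theory [14, Ch. VII] and Cauchy's estimates, $\lambda$, its normalized eigenfunction in $H^1$, and its reduced resolvent $H^{-1}\to H^1$ have first and second derivatives bounded by $(E/\sigma)^C$ on a ball of radius $(\sigma/E)^C$.

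We also need local regularity. On an interval of $S_i$ where $m$ is independent of $z$, the operator $L$ commutes with (2.4). Apply Caccioppoli's inequality repeatedly to $L^{k/2}v$, and use (2.1) and the equation. It follows that a solution of tame norm, whose source has tame derivatives, has tame $C^k$ norms at a fixed distance from the ends.

**Minami's estimate** ([16]; see [6, (1.3)]). *Let $D_0$ be a real symmetric $k\times k$ matrix, and let $\omega_1,\dots,\omega_k$ be independent and uniform in $[0,1]$. The probability that $D_0+\operatorname{diag}\omega$ has at least two eigenvalues in a given interval of length $\varepsilon$ is at most $(\pi k\varepsilon)^2/2$.*

**Lemma 4.2.** *Let $f_1,\dots,f_k$ be affine functions on a normed space, whose linear parts have norm greater than $\kappa$. For every $\eta>0$ there is $w$ with $\|w\|\le\eta$ and $|f_l(w)|\ge\kappa\eta/(2k^2)$ for all $l$.*

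*Proof.* Choose unit vectors $w_l$ on which the respective linear parts exceed $\kappa$. Take $w=(\eta/k)\sum\omega_lw_l$, with $\omega_l$ independent and uniform in $[-1,1]$. Each inequality fails with probability at most $1/(2k)$. ∎

The next lemma says that the product of two solutions cannot be small if both have nonzero mean. Write $v_0=\int v\,dz$.

**Lemma 4.3.** *Let $G$ be an interval of length $\theta^2$, with $E_j\le\theta\le2E$, and let $-\frac14\le k^2\le\theta^2$. Let $v,\tilde v$ be solutions of $v''+(k^2-L)v=0$ on $G$, of tame norm. Suppose that $|v_0|+|v_0'|\gtrsim\eta$ and $|\tilde v_0|+|\tilde v_0'|\gtrsim\eta$ on $G$. Then there is a smooth $w(t)$, supported in the middle third of $G$ and of tame $C^1$ norm, such that $|\int w\langle v,\tilde v\rangle dt|\gtrsim\eta^2$ up to a negligible error.*

*Proof.* If $k^2<1/4$, the components of mean zero are exponentially small near the centre of $G$. Take for $w$ a normalized multiple of $\chi v_0\tilde v_0$, where $\chi$ is a bump of unit width at the centre. The lower bound follows by compactness of the set of normalized solutions.

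If $k\ge1/2$, take $w=e^{2ikt}\chi(t/\theta^2)$, where $\chi\ge0$ is a bump adapted to $G$. The frequencies of $v_0\tilde v_0$ are $0$ and $\pm2k$. Its contribution is therefore $\gtrsim\eta^2$, up to a negligible error.

For an eigenvalue $\nu\ge1$ of $L$, the product $\langle v_\nu,\tilde v_\nu\rangle$ of the corresponding components is annihilated by $\pi_\nu(\partial_t)$, where $\pi_\nu(X)=X^3+4(k^2-\nu)X$. At $X=2ik$ we have $|\pi_\nu|=8k\nu$ and $|\pi_\nu^{(l)}/\pi_\nu|\le C\theta$ for $l=1,2,3$, uniformly in $\nu$. Each derivative of $\chi(t/\theta^2)$ gains $\theta^{-2}$. A finite Neumann series thus gives
$$w=\pi_\nu(\partial_t)w_\nu+O(\theta^{-q})$$
for any fixed $q$, with $w_\nu$ compactly supported. After integration by parts, the total contribution of all $\nu\ge1$ is negligible. Take the real or the imaginary part of $w$. ∎

### 4.2 Proof of Theorem 4.1

We use the intervals $S_i$ with $2E_j\le\theta_i<2E$. In each, first install ramps on $I_0,I_1,I_2$.

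**Step 1. Separating the eigenvalues.** For a small $\sigma$, split the spectrum of $H$ into clusters at all gaps of size at least $\sigma$. Retain the clusters within $\sigma$ of $[2E_j,2E]$. Each has diameter $\lesssim\sigma$, so we can assign to it an interval $S_i$ for which (3.1) holds at all its energies. On its spectral subspace, $\|u\|\lesssim\sup|v|$, where the supremum is over the middle unit interval of $I_0$, times $Z$.

Let $k$ be the dimension of this subspace. Choose $k$ points in that set which maximize the modulus of the determinant of the evaluation functionals $u\mapsto v(x)$. By Cramer's rule, $\sup|v|$ is at most the sum of the moduli of the $k$ values. So the matrix $\mathsf G$ whose columns represent these functionals in an orthonormal eigenbasis has tame inverse.

Add $w=-\eta_0\sum\omega_x\chi_x$ to $m$. The sum is over the chosen points of all clusters, the $\omega_x$ are independent and uniform in $[0,1]$, and $\chi_x\ge0$ is a bump of radius $\tau$ and integral one. By local regularity and first-order perturbation theory, the eigenvalues of a cluster near $\bar\lambda$ become those of
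$$D_1+\eta_0\bar\lambda\,\mathsf G\operatorname{diag}(\omega)\mathsf G^{\mathsf T}, \tag{4.1}$$
with an error
$$\lesssim\eta_0\big(\tau+\sigma\tau^{-n}+\eta_0\tau^{-2n}\sigma^{-C}\big).$$
Here $D_1$ includes the variables of the other clusters, on which we condition. The variation of $B$ contributes negligibly.

If (4.1) has two eigenvalues within $\eta_0\varepsilon$ of a number $x$, then
$$(\eta_0\bar\lambda)^{-1}\mathsf G^{-1}(D_1-x)\mathsf G^{-\mathsf T}+\operatorname{diag}\omega$$
has two eigenvalues of modulus $\lesssim\varepsilon$. By Minami's estimate this has probability $\lesssim\varepsilon^2$. The eigenvalues of (4.1) lie within $E^C\eta_0$ of the unperturbed ones, so $E^C/\varepsilon$ values of $x$ suffice to detect every close pair. The total probability is $\lesssim\varepsilon$, with an exponent independent of $\tau,\sigma,\eta_0$.

Choose $\varepsilon,\tau,\sigma,\eta_0$ small, in this order. For some $\omega$, every retained eigenvalue is simple and at distance $\gtrsim1$ from the rest of the spectrum.

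**Step 2. Creating nonzero means.** For each retained eigenpair $(\lambda,u)$, define $\psi\perp u$ by
$$(H-\lambda)\psi=\gamma-\gamma(u)u .$$
Then $\|\psi\|_1$ is tame. We want to arrange $|\gamma(u)|\gtrsim1$. Pairs for which $|\gamma(u)|$ exceeds a fixed small threshold need no further attention. For the others, (3.1) shows that both $u$ and $\psi$ have norm $\gtrsim1$ on the middle unit intervals of $I_1$ and of $I_2$.

Let $v$ be either $\sqrt\rho\,u$ or $\sqrt\rho\,\psi$. Let $\varphi$ be a normalized solution of $\varphi''+(\lambda m-V)\varphi=0$ on $G_1\cup\dots\cup G_3$. By (2.2), the coefficient is a small perturbation of a nonnegative constant. Hence the transfer matrices are tame, and $|\varphi|+|\varphi'|\gtrsim1$ throughout. Put
$$\mathcal J_l(w)=\int_{I_l\times Z}w\,v\,\varphi,\qquad l=1,2.$$
By local regularity, $|v\varphi|\gtrsim1$ on a ball of radius $\gtrsim1$ in each $I_l\times Z$. So $\mathcal J_1$, $\mathcal J_2$ and $\mathcal J_1+\mathcal J_2$ have norm $\gtrsim1$ as functionals of $w\in C^1$. For small $\eta$, Lemma 4.2 provides a smooth $w$ of norm at most $\eta$ which makes all of them $\gtrsim\eta$ in modulus, for all pairs at once. Add this $w$ to $m$.

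If now $|\gamma(u)|\ge\eta^3$, the pair is settled. Otherwise, integrate (2.4) over $Z$. Up to $O(E^C\eta^2)$, the Wronskian of $v_0$ and $\varphi$ is constant on each $G_l$ and jumps by $-\lambda\mathcal J_l(w)$ across $I_l$. Its three values therefore differ pairwise by $\gtrsim\eta$. It follows that $|v_0|+|v_0'|\gtrsim\eta$ on at least two of $G_1,G_2,G_3$. On one of them, say $G$, this holds for both $u$ and $\psi$.

**Step 3. Reaching the boundary.** Differentiate the eigenvalue equation in the direction of a function $w(t)$ supported in $G$, and test against $\psi$. We obtain
$$\gamma(\dot u)=\lambda\int w\,u\psi\,\rho\,dt\,dz-\dot Q(u,\psi)+\gamma(u)(u,\dot u).$$
The second term involves only $B$ and is negligible. The third is $\lesssim\eta^3\|w\|_\infty$.

Away from the ends of $G$, both $\sqrt\rho\,u$ and $\sqrt\rho\,\psi$ solve the equation of Lemma 4.3, with $k^2=\lambda m-V$, up to errors $\lesssim\eta^3$. Solving for these errors in each eigenspace of $L$ shows that they are within $E^C\eta^3$ of exact solutions. Hence, for small $\eta$, the differential of $\gamma(u)$ has norm $\gtrsim\eta^2$.

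Install ramps on all the $G_l$, small enough to preserve these bounds. Apply Lemma 4.2 to the first-order Taylor polynomials of the functions $\gamma(u)$, with a radius so small that the quadratic errors are dominated. After this perturbation, $|\gamma(u)|\gtrsim1$ for every retained pair.

**Step 4. Conclusion.** Let $\lambda\in[2E_j,2E]$, and let $\tilde u$ vanish on the boundary. Because the eigenvalues are separated, the spectral theorem gives $\tilde u=cu+u^\perp$, where $u$ is a retained eigenfunction or $c=0$, and
$$\|u^\perp\|_1\lesssim\|(H-\lambda)\tilde u\|_{-1}.$$
From $\gamma(\tilde u)=0$ we get $|c|\lesssim|\gamma(u^\perp)|\lesssim\|u^\perp\|_1$. Enlarging the space of test functions from $\mathcal D$ to $H^1$ only increases the dual norm. ∎

## 5. Inserting an eigenvalue

Our induction hypothesis $(\mathrm H_j)$ concerns a metric on $M(s_j)$ as in Section 2, its Neumann eigenvalues, and a finite-dimensional space $\mathcal W_j$ of controls containing $W$.

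1. The eigenvalues below $E_j$ are simple and belong to $\Lambda$. They are at distance at least $E_j^{-K}$ from each other and from $0$. The whole spectrum is at distance at least $E_j^{-K}$ from $E_j$.
2. Their differential with respect to $W\in\mathcal W_j$ has a right inverse of norm at most $E_j^K$, from $\ell^\infty$ to $\|\cdot\|_*$.
3. $M(s_j)$ leaks on $[E_j,2E_j]$ with constant $E_j^K$.

Let $\lambda_*$ be the least element of $\Lambda$ which is not one of these eigenvalues. We give piece $j$ a resonator if
$$\lambda_*\le E_j/4,\qquad\operatorname{dist}\big(\lambda_*,\{0\}\cup\Lambda\setminus\{\lambda_*\}\big)\ge1/E_j. \tag{5.1}$$
Otherwise the piece is empty.

**Proposition 5.1.** *Assume $(\mathrm H_j)$. One can attach piece $j$, add at most one control to $\mathcal W_j$, and change $W$ by at most $E_j^{-2K}$, with the following result. The Neumann spectrum of $M(s_{j+1})$ consists of:*

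- *the low eigenvalues, namely those in $(\mathrm H_j)$, together with $\lambda_*$ if (5.1) holds, all simple;*
- *eigenvalues which are at least $E_j$, up to a negligible error.*

*The differential of the low eigenvalues has a right inverse of norm at most $4E_j^K$.*

*Proof.* Write $b=b_j$. Primes denote $\partial_s$.

**Step 1. A lower bound.** For a function $u$ on the new string, assumed to vanish at $\xi_2$ unless $\Gamma=1$ and $W=0$ there, we claim that
$$\int r\big((1+W)u'^2-E_ju^2\big)\ge-CE_j\delta\,r(s_j)u(s_j)^2. \tag{5.2}$$
Where $r$ is a multiple of $e^{-2bs}$, the function $v=\sqrt r\,u$ satisfies
$$\int r(u'^2-b^2u^2)=\int v'^2+b[v^2].$$
So the part beyond $\xi_2$ is nonnegative: the term containing $W$ is absorbed by $\int v'^2$, since $v(\xi_2)=0$. On $[\xi_1,\xi_2]$ the weight $r$ is increasing up to a factor $e^{2/3}$, and Poincaré's inequality shows that this part is nonnegative too. The part following the wall is at least $-b\,v(s_j+\delta)^2$. On the wall,
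$$r(s_j)u^2\le2r(s_j)u(s_j)^2+2\int_{\rm wall}ru'^2 .$$
The remaining negative terms are at most $2E_j\delta\,r(s_j)\sup_{\rm wall}u^2$, and (5.2) follows.

**Step 2. The resonator.** Let $\mathsf S$ be the new string, with Dirichlet condition at $s_j$ and Neumann condition at $s_{j+1}$. By (5.2), it has at most one eigenvalue below $E_j$, and none when $\Gamma=1$ and $W=0$.

Let $\varphi$ rise linearly from $0$ to $1$ on $[\xi_1-1/b,\xi_1]$, and be constant on either side. Its energy is at most $Cb\,r(\xi_1)$, and its mass is comparable to $\Gamma r(\xi_1)/b$. For $\Gamma=E_j^3$ the quotient is less than $\lambda_*$. By continuity we can choose $\Gamma$ so that, for $W=0$, the first eigenvalue of $\mathsf S$ is $\lambda_*$.

Let $u>0$ be the normalized ground state. Applying (5.2) to $u-u(\xi_2)\varphi$ gives $r(\xi_2)u(\xi_2)^2\ge cb$. Also $ru'=\lambda_*\int_s^{s_{j+1}}ru$, so $u'\ge c\lambda_*u(\xi_2)/b$ on $[\xi_2,\xi_2+1/b]$. A bump $W_*$ of height one on this interval therefore satisfies
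$$\int W_*ru'^2\ge cE_j^{-3},\qquad\|W_*\|_*\le CE_j .$$
The integral is the derivative of the eigenvalue in the direction $W_*$. We add $W_*$ to the controls.

**Step 3. Gluing.** Let $W$ vary in the ball of radius $E_j^{-2K}$ about its present value. By Lemma 2.1 we may require functions to be independent of $z$ for $s\ge s_j$. Let $Q_{\rm old}$ be the energy on $M(s_j)$. The trace inequality and $(\mathrm H_j)$ give $r(s_j)u(s_j)^2\le E_j^{K+2}Q_{\rm old}(u)$. By (5.2) and the spectral gap at $E_j$, attaching the piece adds at most one eigenvalue below $E_j$, and none if the piece is empty.

The map $u\mapsto(u|_{M(s_j)},\,u-u(s_j))$ identifies the form domain with that of the direct sum of the old operator and $\mathsf S$. It preserves the energy. The new string has total mass at most $3\delta r(s_j)$, so this map changes the $L^2$ norm by at most $E_j^{CK}\delta^{1/2}Q(u)^{1/2}$. By min–max, the low eigenvalues differ from those of the direct sum by at most $E_j^{CK}\delta^{1/2}$, uniformly on the ball.

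Both families have second derivatives bounded by $E_j^{CK}$. By interpolation, their differentials at the centre differ by at most $E_j^{CK}\delta^{1/4}$. The differential for the direct sum is block diagonal, with a right inverse of norm at most $2E_j^K$. If $K'$ is large in terms of $K$, the inverse function theorem restores the required values exactly, with the stated bounds. ∎

## 6. Moving the remaining eigenvalues

Apply Proposition 5.1, and then Theorem 4.1.

The second operation changes the eigenvalues of $M(s_{j+1})$ below $\frac76E_j$ only negligibly. Indeed, by (2.2), $V\ge1.3E_jm$ from the beginning of the first buffer involved, and this buffer has length $2E_j$. The Agmon estimate [1], with a weight of slope one on the buffer, shows that the corresponding eigenfunctions are negligible where the metric changes. This holds along the linear path of perturbations, so we can integrate the first variation formula. By the bound on second derivatives, the differential of the low eigenvalues keeps a right inverse of norm at most $8E_j^K$.

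Both operations preserve item 3 of $(\mathrm H_j)$, up to a constant factor. Together with Theorem 4.1 and Lemma 2.3, this shows that
$$M(\xi_3+1)\text{ and }M(s_{j+1})\text{ leak on }[E_j,2E]\text{ with tame constants}. \tag{6.1}$$
For $M(\xi_3+1)$, the exponent does not depend on $c_*$.

**Proposition 6.1.** *Let $c_*$ be large, and allow exponents to depend on it. The Neumann eigenvalues of $M(s_{j+1})$ below $2E$ are simple, with gaps $\gtrsim1$. After adding finitely many controls on the new plateau, the differential of the eigenvalues below $3E/2$ has a tame right inverse.*

*Proof.* Let $(\lambda,u)$ be a normalized eigenpair with $\lambda\le2E$. For $s\ge\xi_3-1$ the metric is a warped product. By Lemma 2.1 and Caccioppoli's inequality, $u-\bar u$ is negligible in $H^1$ on the plateau. The function $h=\sqrt r\,\bar u'$ satisfies
$$h''+(\lambda-E_j)h=0,\qquad h(s_{j+1})=0,\qquad\lambda\sqrt r\,\bar u=b_jh-h' .$$
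For a control $W$ on the plateau, $\dot\lambda=\int Wh^2ds$, up to a negligible multiple of $\|W\|_*$.

Put $x=(s_{j+1}-s)/\ell\in[0,1]$. If $\lambda$ is low, then $E_j-\lambda\ge E_j^{-K}/2$, so $h$ is negligible on $x\le0.9$.

Otherwise, $h=c\,e_\kappa(x)$ up to a negligible error, where $\kappa=\ell\sqrt{(\lambda-E_j)_+}$ and $e_\kappa$ is the normalized sine of Appendix B. Since $c^2\ell\le2\lambda$, the squared $H^1$ norm of $u$ on $[\xi_3,\xi_3+1]$ is $\lesssim1/\ell$. Cut $u$ off there and use (6.1). We obtain
$$\|u\|^2_{H^1(M(\xi_3))}\le E^C/\ell,$$
with $C$ independent of $c_*$. Fix $c_*\ge C+1$.

Then $c^2\ell=\lambda+O(1/E)$. Orthogonality with respect to $Q$ gives $\int_0^1e_\kappa e_{\kappa'}\,dx=O(1/E)$ for orthogonal eigenfunctions. By Lemma B.1, the numbers $\kappa$ are uniformly separated, which proves the first claim.

The same lemma shows that the Gram matrix of the functions $e_\kappa^2$ on $[0,0.9]$ has tame inverse. This remains true after inserting a cutoff $\chi$, supported in $(0,0.9)$, which differs from one only on intervals of length $E^{-C}$. Take the functions $\chi e_\kappa^2$ as new controls. They act negligibly on the low eigenvalues. So the full differential is block triangular up to a negligible error. Its norm is tame, and its diagonal blocks have tame right inverses. ∎

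## 7. Metrics with prescribed spectrum

### 7.1 Proof of Theorem 1

**Step 1. The induction.** Start with $\mu=0$ on $M(s_0)$ and $\mathcal W_0=0$. We have $V\ge\theta_0m$ everywhere, and $V\ge\frac32\theta_0m$ from $S_1$ onwards. Thus (2.5) and Poincaré's inequality give $Q(u)\ge(2E_0+E_0^{-C})\|u\|^2$. This proves $(\mathrm H_0)$ for large $K$.

Assume $(\mathrm H_j)$, and carry out Sections 5 and 6. The exponents in (6.1) and Proposition 6.1 do not depend on $K$. So, for large $K$, the inverse function theorem allows us to move the eigenvalues below $3E/2$ independently, by any amounts up to $2E^{-K}$. The required change of $W$ is at most $E^{C-K}$. It preserves the gaps, the right inverse and (6.1), with constants bounded by $E^K$.

With $K$ so fixed, choose $K'$ and $D$, and put $a=KD+1$. For large $E_0$, the gaps of $\Lambda$ above $E_j/2$ are at most $CE_j^{-a}\le E^{-K}$.

Return the low eigenvalues to their exact values. Move each other eigenvalue below $3E/2$ to an element of $\Lambda$ at distance between $E^{-K}$ and $2E^{-K}$ from it, in the direction away from $E$. This proves $(\mathrm H_{j+1})$. During the whole step, $W$ and $\mu$ change by at most $1/E_j$, so the bounds required in Section 2 persist.

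An eigenvalue below $E_j$ at stage $j$ is an eigenvalue at every later stage. Any fixed $\lambda_*$ satisfies (5.1) for all large $j$. Hence every element of $\Lambda$ is eventually used, and
$$\text{the }k\text{-th eigenvalue at stage }j\text{ equals }\lambda_k\text{ for all large }j. \tag{7.1}$$

**Step 2. The limit.** On a compact set, $\mu$ changes only finitely often, and $W$ converges in a fixed finite-dimensional space of smooth functions. So the metrics converge locally smoothly to a metric $g$ on $M$. The length of $\partial_t$ is at least $1/2$ on the wide end and on all plateaus. Therefore $g$ is complete.

On $M(s_j)$, the coefficients of $g$ differ from those of stage $j$ by a relative amount $O(1/E_j)$. By (7.1), the $k$-th Neumann eigenvalue of $(M(s_j),g)$ tends to $\lambda_k$. Restricting compactly supported test functions to $M(s_j)$ shows that the $k$-th min–max value of $(M,g)$ is at least $\lambda_k$.

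Conversely, let $u$ be a unit vector in the span of the first $k$ Neumann eigenfunctions of $(M(s_{j+1}),g)$. Functions on the last plateau which vanish at $\xi_3$ have Rayleigh quotient at least $E_j/2$. So the mass of $u$ on $s\ge\xi_3+1$ is $O((1+\lambda_k)/E_j)$. Cut $u$ off on $[\xi_3+1,\xi_3+2]$ and let $j\to\infty$. This shows that the $k$-th min–max value is at most $\lambda_k$.

The min–max values are thus exactly the $\lambda_k$. Since they tend to infinity, the resolvent is compact and they form the whole spectrum. ∎

### 7.2 Proof of Corollary 3

The Dirichlet eigenvalues of a box are the values $q(k)=\sum_{i=1}^d\alpha_ik_i^2$, with $k_i\ge1$. They are simple for almost every $\alpha\in[1,2]^d$. We show that their gaps are almost surely $O(\lambda^{-a})$ if $d\ge40a+60$.

Let $R$ be a power of two and $\vartheta(\tau)=\sum_{R\le k<8R}e^{2\pi i\tau k^2}$. Fix a smooth $\varphi$ of integral one, supported in $[-1,1]$ and positive inside. For $\lambda\in[4dR^2,16dR^2]$, put
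$$\mathcal N_h(\lambda)=\frac1h\sum_{k\in[R,8R)^d}\varphi\Big(\frac{q(k)-\lambda}h\Big)=\int\hat\varphi(h\tau)e^{-2\pi i\tau\lambda}\prod_i\vartheta(\alpha_i\tau)\,d\tau .$$
For $h=R^{3/2}$, counting lattice points in a shell of thickness comparable to $R^{1/2}$ gives $\mathcal N_h\ge cR^{d-2}$.

Compare this with $h=R^{-2a}$. The range $|\tau|\le R^{-15/8}$ contributes $O(R^{d-9/4})$ to the difference. Outside this range, expanding the square gives
$$\int_1^2|\vartheta(\alpha\tau)|^2d\alpha\le CR^{15/8}\log R.$$
So the remaining contribution is bounded, uniformly in $\lambda$, by a function of $\alpha$ with mean $O(R^{2a+0.95d})=O(R^{d-3})$. By Markov's inequality and the Borel–Cantelli lemma, it is almost surely $o(R^{d-2})$. Hence, for large $R$, every such $\lambda$ is within $R^{-2a}$ of an eigenvalue. Apply Theorem 1 with $n=4$. ∎

## Appendix A. Weighted forms on the cross-section

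For $\beta\ge0$, let
$$\mathfrak q_\beta[w]=\int_Z|\nabla(e^{-\beta y/2}w)|^2e^{\beta y}=\int_Z|\nabla w|^2+\Big(\frac{\beta^2}4|\nabla y|^2-\frac\beta2\Delta y\Big)w^2 .$$

**Lemma A.1.** *There is a smooth family of orthogonal operators $U_\beta$ on $L^2(Z)$, preserving the Sobolev spaces, with $U_0=1$ and with uniformly bounded first and second derivatives on $L^2(Z)$, such that*
$$\big|\partial_\beta\,\mathfrak q_\beta[U_\beta v]\big|\le\frac C{1+\beta}\,\mathfrak q_\beta[U_\beta v].$$

*Proof.* Let $\zeta$ be the normalized positive multiple of $e^{\beta y/2}$, which spans the kernel of $\mathfrak q_\beta$. Define $U$ by $\dot U=(\dot\zeta\otimes\zeta-\zeta\otimes\dot\zeta)U$. Then $U_\beta\zeta_0=\zeta_\beta$, and the bounds on the derivatives follow from $|y|\le1$.

Let $w$ be the component of $U_\beta v$ orthogonal to $\zeta$. Then $\dot w$ is a multiple of $\zeta$, so
$$\partial_\beta\,\mathfrak q_\beta[U_\beta v]=\frac12\int(\beta|\nabla y|^2-\Delta y)w^2 .$$
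For $\beta\ge1$, the modulus of this is at most $2\beta^{-1}\mathfrak q_\beta[w]+C|w|^2$. For $\beta\le1$, it is at most $C|w|^2$.

By harmonic approximation [7, Ch. 11], the eigenvalues of $\mathfrak q_\beta/\beta$ converge to those of the direct sum of the quadratic models at the critical points of $y$. Only a local maximum contributes the eigenvalue zero, and there is just one. Together with compactness for bounded $\beta$, this gives $\mathfrak q_\beta[w]\ge c(1+\beta)|w|^2$, and the lemma follows. ∎

## Appendix B. Squares of almost orthogonal sines

Let $e_\kappa$ be $\sin(\kappa x)$ normalized in $L^2(0,1)$, with $e_0=\sqrt3\,x$.

**Lemma B.1.** *There are absolute constants $c,C>0$ with the following property. Let $R\ge2$, and let $\kappa_1,\dots,\kappa_k\in[0,R]$ satisfy $|\int_0^1e_{\kappa_i}e_{\kappa_l}|\le c$ for $i\ne l$. Then $|\kappa_i-\kappa_l|\ge c$ for $i\neq l$, and*
$$\Big\|\sum c_ie_{\kappa_i}^2\Big\|_{L^2(0,0.9)}\ge R^{-C}\max|c_i| .$$

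*Proof.* The map $\kappa\mapsto e_\kappa$ is uniformly continuous, which gives the separation. Call $\kappa_i$ *exceptional* if $\kappa_i\le100$. There are boundedly many such values. The identity
$$2\int_0^1\sin\kappa x\,\sin\kappa'x\,dx=\operatorname{sinc}(\kappa-\kappa')-\operatorname{sinc}(\kappa+\kappa')$$
shows that the other values are $3$-separated.

Let $F=\sum c_ie_{\kappa_i}^2$, with $\max|c_i|=1$. The operator $\mathsf D=\partial^2\prod_{\rm exc}(\partial^2+4\kappa_i^2)$ has bounded order and annihilates the exceptional terms. It sends each other $e_{\kappa_i}^2$ to $d_i\cos2\kappa_ix$, with $|d_i|$ bounded below. For $l=0.9$,
$$\frac4l\int_0^l\Big(1-\frac xl\Big)\cos2\kappa x\,\cos2\kappa'x\,dx=\operatorname{sinc}^2 l(\kappa-\kappa')+\operatorname{sinc}^2l(\kappa+\kappa').$$
On the nonexceptional values, the off-diagonal row sums of this matrix are at most $2\sum_{q\ge1}(2.7q)^{-2}<1/2$. So the nonexceptional coefficients are bounded by $C\sup_{[0,l]}|\mathsf DF|$.

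Each derivative of $F$ of bounded order is at most a fixed power of $R$. If $\|F\|_{L^2(0,l)}<R^{-C}$ with $C$ large, interpolation makes the sum of the moduli of the nonexceptional coefficients as small as we wish. The exceptional part of $F$ is then small as well, although one of its coefficients has modulus one. This is impossible: the functions $e_\kappa^2$ with distinct $\kappa\ge0$ are linearly independent, and the $c$-separated configurations in $[0,100]$ form a compact set. ∎
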